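\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\title{Volume Law and Pole Bound for Membranes\\ in the Yang-Mills Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study closed Chern-Simons membranes in four-dimensional $SU(N)$ lattice gauge theory without quarks. At every coupling we prove that a membrane of any shape, across which the vacuum angle jumps by $\theta$, is suppressed at least by $\exp\{-V[E(\theta)-E(0)]\}$, where $V$ is the enclosed volume and $E$ the vacuum energy density. For boxes this coefficient is exact once an arbitrarily weak local membrane action is allowed. We then show that the pole in the Chern-Simons correlator bounds the coefficient to all orders in $\theta$. In any continuum limit with finite topological susceptibility $\chi$, one has $E(\theta)-E(0)\le\frac12\chi\min_k(\theta-2\pi k)^2$ for every $N$ and every temperature. A sum rule for the fourth cumulant of the topological charge gives $b_2\le0$ in the same limit, together with a quantitative upper bound.
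\end{abstract}

\section{Introduction}

The dependence of the Yang-Mills vacuum on the angle $\theta$ can be probed by a membrane across which $\theta$ jumps. Such a membrane couples to the Chern-Simons current $K_\mu$, whose correlator has a pole at zero momentum with residue set by the topological susceptibility $\chi$ \cite{Luscher78}. Thacker and Xiong \cite{TX1,TX2} described the coupling $\partial_\mu\theta\,K^\mu$ in terms of anomaly inflow. Following L\"uscher, they proposed that a closed membrane, or Wilson bag, obeys the volume law
\begin{equation}\label{conj}
\Big\langle \exp\Big(i\theta\oint d\sigma^\mu K_\mu\Big)\Big\rangle\sim e^{-V\Delta(\theta)},\qquad \Delta(\theta)=E(\theta)-E(0),
\end{equation}
and left its justification open. The law and its screening at $\theta=2\pi$ have been argued on physical grounds \cite{Thacker06}, and the law underlies the subvolume method for computing $E(\theta)$ \cite{Kitano}. The anomaly that relates $\theta\to\theta+2\pi$ to center symmetry \cite{GKKS} has meanwhile been derived on the lattice \cite{Abe}.

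The coefficient in (\ref{conj}) is usually written as
\begin{equation}\label{taylor}
\Delta(\theta)=\tfrac12\chi\theta^2\,(1+b_2\theta^2+\cdots).
\end{equation}
It is even, periodic and non-negative \cite{VW}. At large $N$ it is expected to approach $\frac12\chi\min_k(\theta-2\pi k)^2$ \cite{Witten98}. A dilute instanton gas has $b_2=-1/12$, and simulations of $SU(3)$ give $b_2=-0.0216(15)$ \cite{BDS}; see Refs.~\cite{VP,BBD} for reviews. We know of no earlier proof of (\ref{conj}) at arbitrary coupling, and of no general argument that fixes the sign of $b_2$ or bounds $\Delta$ from above by $\chi$.

Here we address these questions in the pure gauge theory. Section 3 proves the volume law in the two-sided form (\ref{law}). Section 4 proves the lattice inequalities (\ref{real})--(\ref{cum}), whose continuum form is
\begin{equation}\label{main}
\Delta(\theta)\le\frac{\chi}{2}\min_{k\in\mathbb Z}(\theta-2\pi k)^2,\qquad b_2\le0 .
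\end{equation}
Thus the large-$N$ formula is an upper bound at every $N$.

The tools come from other fields. We use chessboard estimates \cite{FILS}, trial states with a rescaled phase as in bounds on the superfluid density \cite{Leggett}, and variational and martingale methods for Markov chains \cite{DV,KV}. The closest relatives of Section 4 are the bounds on current fluctuations \cite{PBS,Gingrich} and on their kurtosis \cite{Ptaszynski} in stochastic thermodynamics.

\section{Lattice Preparations}

We work on the hypercubic lattice with $SU(N)$ link variables $U$ and normalized Haar measure $dU$. The elementary hypercubes are called cells, and the spacing $a$ is set to one until Section 4. The action is $\sum_pS(U_p)$, where $S\ge0$ is any bounded class function with $S(U^{-1})=S(U)$. This includes the Wilson action at every coupling, as well as actions that penalize rough plaquettes more strongly. Each plaquette lies in four cells, so the Boltzmann factor is the product of the weights
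\begin{equation}
w_c=\exp\Big(-\frac14\sum_{p\subset c}S(U_p)\Big),\qquad e^{-s}\le w_c\le1,\qquad s=6\sup S .
\end{equation}

The topological charge $q_c$ of a cell is required to have three properties.
\begin{itemize}
\item[(Q1)] It is a bounded, measurable, gauge-invariant function of the links of $c$. For a reflection $\sigma$ in any lattice hyperplane, $q_{\sigma c}(\sigma U)=-q_c(U)$.
\item[(Q2)] On a torus with even sides, $Q=\sum_cq_c$ is an integer for almost all $U$.
\item[(Q3)] It is continuous on fields with small plaquettes, and a finely sampled smooth field is assigned its continuum charge.
\end{itemize}
Only (Q1) enters the main inequalities. Property (Q2) gives periodicity in $\theta$, and (Q3) gives strict positivity of $\Delta$.

Such a charge is obtained from the geometric constructions of Refs.~\cite{Luscher82,Seiberg}, arranged so as to respect reflections. Consider first the cell $H=[0,1]^4$, and fill each of its squares with the constant-curvature connection given by the logarithm of the plaquette. On the boundary of each three-dimensional face the bundle is trivial. Choose a trivialization there and contract the potential radially to zero inside the face. For small plaquettes the axial gauge and the logarithm give a continuous covariant choice with small potential. Otherwise we choose measurably on one representative of each gauge orbit and extend by covariance. This is consistent because almost every field on a cube is stabilized only by the center.

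We now have a connection on $\partial H$. Its Chern-Simons integral is defined modulo one, and we let $q_H$ be the representative in $(-\frac12,\frac12]$. On the null set where the construction is ambiguous we put $q_H=0$.

Every other cell is mapped onto $H$ by the folding $x_\mu\mapsto{\rm dist}(x_\mu,2\mathbb Z)$. We define $q_c$ as $q_H$ of the folded field, times the orientation sign of this map, so that (Q1) holds. Each $q_c$ is the Chern-Weil integral of some extension of the connection into $c$, and neighboring cells agree on their common face. The extensions therefore glue to a bundle, which gives (Q2). For small fields they can be taken to have small curvature, which gives (Q3) as in Ref.~\cite{Luscher82}. For a finite set $B$ of cells,
\begin{equation}
Q_B=\sum_{c\in B}q_c=\oint_{\partial B}d\sigma^\mu K_\mu
\end{equation}
in any gauge regular on $B$, with $K_\mu$ normalized so that $\partial_\mu K^\mu$ is the charge density.

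Next we recall the chessboard estimate \cite{FILS}, in a form that allows complex weights. Let $\Lambda$ be a torus with even sides $L_\mu$ and $|\Lambda|$ cells, and let $F_c$ be a bounded function of the links of $c$. Copy $F_c$ to all cells by successive reflections, conjugating it at each reflection, and call the integral of the product $Z[F_c]$. Then
\begin{equation}\label{chess}
\Big|\int dU\prod_cF_c\Big|\le\prod_cZ[F_c]^{1/|\Lambda|}.
\end{equation}
To see this, cut the torus into $L=L_\mu$ slabs of unit thickness. After integration over its links in direction $\mu$, slab $j$ is the kernel of a Hilbert-Schmidt operator $M_j$. H\"older's inequality for traces gives
\begin{equation}
|{\rm Tr}\,M_1\cdots M_L|\le\prod_j\|M_j\|_L,\qquad \|M_j\|_L^L={\rm Tr}\,(M_jM_j^\dagger)^{L/2}.
\end{equation}
The last trace is the integral in which slab $j$ has been copied by reflection and conjugation. Repeating the step in the other three directions proves (\ref{chess}).

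By (Q1), reflection and conjugation together preserve the weight $w_ce^{i\theta q_c}$ for real $\theta$. Hence
\begin{equation}
Z_\theta(\Lambda)=\int dU\prod_cw_ce^{i\theta q_c}=Z[w_ce^{i\theta q_c}]=\|M\|_{L_\mu}^{L_\mu}\ge0 ,
\end{equation}
where $M$ is the slab operator for this weight. The norm $\|M\|_L$ does not increase with $L$, so $Z_\theta^{1/|\Lambda|}$ is non-increasing in each side. The vacuum energy density therefore exists for every real $\theta$:
\begin{equation}\label{energy}
e^{-E(\theta)}=\lim_{\Lambda\to\infty}Z_\theta(\Lambda)^{1/|\Lambda|}=\inf_\Lambda Z_\theta(\Lambda)^{1/|\Lambda|}.
\end{equation}
Clearly $0\le E(0)\le s$ and $\Delta(\theta)\ge0$. Should $\Delta$ be infinite at some $\theta$, the formulas below hold with $e^{-\infty}=0$.

\section{Closed Membranes and the Volume Law}

In this section $\langle\cdot\rangle$ is any infinite-volume limit of torus averages at $\theta=0$. Apply (\ref{chess}) with $F_c=w_ce^{i\theta_cq_c}$, where the real numbers $\theta_c$ vanish outside a finite set. Dividing by $Z_0$ and using (\ref{energy}), we find
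\begin{equation}\label{upper}
\Big|\Big\langle\exp\Big(i\sum_c\theta_cq_c\Big)\Big\rangle\Big|\le\exp\Big(-\sum_c\Delta(\theta_c)\Big).
\end{equation}
In particular $|\langle e^{i\theta Q_B}\rangle|\le e^{-|B|\Delta(\theta)}$. This holds for a membrane of any size, shape and topology, with no surface correction.

A lower bound must deal with cancellations in a complex integral, and for this we let the membrane carry an action of its own. Let $B$ be a box with even sides. Let $\Gamma$ be the set of its cells that contain a link of $\partial B$, and put $n=|\Gamma|$. For $0<\epsilon\le1$ define
\begin{equation}\label{Weps}
W_\epsilon(B)=\sup\Big|\Big\langle e^{i\theta Q_B}\prod_{c\in\Gamma}f_c\Big\rangle\Big| ,
\end{equation}
where each $f_c$ ranges over functions of the links of $c$ with $|f_c|\le1$ and $|f_c-1|\le2\epsilon$.

The $f_c$ need not be gauge invariant. Without changing the expectation value, their product can be replaced by $\int dg\prod_cf_c(U^g)$, where $g$ is a gauge transformation on the sites of $\Gamma$. So (\ref{Weps}) describes a gauge-invariant membrane with an $SU(N)$-valued world-volume field and a local action. A field of this kind also arises in the inflow picture of Ref.~\cite{TX2}.

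We claim that for every coupling and every real $\theta$,
\begin{equation}\label{law}
\Big(\frac{\epsilon\,e^{-2s}}{4}\Big)^{n}e^{-|B|\Delta(\theta)}\;\le\;W_\epsilon(B)\;\le\;e^{-(|B|-n)\Delta(\theta)} .
\end{equation}
For a cube of side $\ell$ one has $n\le8\ell^3$. It follows that $-\ell^{-4}\ln W_\epsilon\to\Delta(\theta)$, even if $\epsilon$ tends to zero with $\ln(1/\epsilon)=o(\ell)$.

The right inequality follows from (\ref{chess}), since a cell of $\Gamma$ has $|F_c|\le w_c$ and hence $Z[F_c]\le Z_0$. For the left one, fix the links of $\partial B$ to values $u$ and integrate over the remaining links of $B$:
\begin{equation}
A_\theta(u)=\int dU_{\rm int}\prod_{c\in B}w_ce^{i\theta q_c}.
\end{equation}
The average of $A_\theta(u)$ over periodic $u$ is the partition function of the torus made by identifying opposite faces of $B$. By (\ref{energy}) there is therefore a boundary field $u^*$ with
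\begin{equation}\label{ustar}
|A_\theta(u^*)|\ge e^{-|B|E(\theta)} .
\end{equation}
To bound $A_0$ from above, drop the weights of $\Gamma$. Then apply (\ref{chess}) on a large torus, with $F_c=w_c$ on $B\setminus\Gamma$ and $F_c=1$ elsewhere. For every $u$ this gives
\begin{equation}\label{A0}
A_0(u)\le e^{-(|B|-n)E(0)}\le e^{-|B|E(0)+sn}.
\end{equation}

Let $U^*$ denote the field $U$ with its links on $\partial B$ replaced by $u^*$, and take
\begin{equation}
f_c^*(U)=e^{-s}\,\frac{w_c(U^*)\,e^{i\theta q_c(U^*)}}{w_c(U)\,e^{i\theta q_c(U)}},\qquad |f_c^*|\le1 .
\end{equation}
Given all other links, the interior links have density $\prod_{c\in B}w_c/A_0(u)$. Integrating over them first and using (\ref{ustar}) and (\ref{A0}), we obtain
\begin{equation}\label{strong}
\Big|\Big\langle e^{i\theta Q_B}\prod_{c\in\Gamma}f_c^*\Big\rangle\Big|=e^{-sn}|A_\theta(u^*)|\,\Big\langle\frac1{A_0(u)}\Big\rangle\ge e^{-2sn}e^{-|B|\Delta(\theta)} .
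\end{equation}

It remains to weaken the membrane action. The functions $f_c=1-z+zf_c^*$ are allowed in (\ref{Weps}) for $0\le z\le\epsilon$, and the resulting expectation value $p(z)$ is a polynomial of degree at most $n$. Rotate its phase so that $p(1)\ge0$ and apply Chebyshev's extremal inequality to the real part. With $T_n$ the Chebyshev polynomial,
\begin{equation}
|p(1)|\le T_n(2/\epsilon-1)\max_{0\le z\le\epsilon}|p(z)|\le(4/\epsilon)^n\,W_\epsilon(B).
\end{equation}
Together with (\ref{strong}) this proves (\ref{law}).

For $\theta\in2\pi\mathbb Z$, (Q2) gives $\Delta=0$, and (\ref{law}) shows that such a membrane is suppressed at most by its area. For all other $\theta$ the coefficient $\Delta(\theta)$ is strictly positive. Indeed, by (Q3) a large cube $B_0$ of even side $r$, with unit boundary links, admits two interior fields with small plaquettes and charges $0$ and $1$. By continuity, and because the weights are bounded below, there are a neighborhood $\mathcal N$ of this boundary field and a number $\eta>0$ such that
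\begin{equation}
|A_\theta(u)|\le(1-\eta)A_0(u)\qquad(u\in\mathcal N).
\end{equation}
For every other $u$ we still have $|A_\theta|\le A_0$. Tile a torus, with sides divisible by $2r$, by copies of $B_0$, and integrate over their interiors. One tile in sixteen can be selected so that the selected tiles are disjoint. Given all other links, the boundary field of a selected tile lies in $\mathcal N$ with probability at least some $p_0>0$. Successive conditioning gives
\begin{equation}
Z_\theta/Z_0\le(1-\eta p_0)^{|\Lambda|/(2r)^4},
\end{equation}
so $\Delta(\theta)>0$. The constants in this last estimate depend on the cutoff.

\section{Chern-Simons Pole and Membrane Energy}

If only the pole of $\langle K_\mu K_\nu\rangle$ is kept in the coupling $\partial_\mu\theta\,K^\mu$, the energy density inside a membrane is $\chi\theta^2/2$. We now compare the exact energy with this value.

We restore $a$ and work on a cylinder, infinite along $x_4$, whose cross-section is a torus with even sides and three-volume $V_3$. To describe temperature $T$, one side of the cross-section is given length $1/T$, and $x_4$ is read as a spatial coordinate. Let $\Delta_V(\theta)$ be the difference of free energy densities on this cylinder. By (\ref{energy}) it tends to $\Delta(\theta)$ when all sides grow. In this section $\chi$ and $b_2$ are the coefficients (\ref{taylor}) of $\Delta_V$, and $c_4=-12\chi b_2$ is the fourth cumulant of $Q$ per unit volume. We put
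\begin{equation}
\tau=2aV_3,\qquad D(\theta)=\frac{1-e^{-\tau\Delta_V(\theta)}}{\tau},
\end{equation}
so that $D$ approaches $\Delta_V$ as $\tau\to0$.

The following statements hold at every coupling. For real $\theta$ and integer $m$,
\begin{equation}\label{real}
D(m\theta)\le m^2D(\theta),\qquad D(\theta)\le\tfrac12\chi\theta^2 .
\end{equation}
For imaginary angle,
\begin{equation}\label{imag}
-D(i\vartheta)/\vartheta^2\ \text{ is non-decreasing for }\vartheta>0 .
\end{equation}
For any bounded, real, non-constant observable $O$ of the links in the slice $x_4=0$,
\begin{equation}\label{cum}
c_4\ge\frac{3}{\chi_O}\Big(\partial_\theta^2\langle O\rangle_\theta\big|_{\theta=0}\Big)^2-2\tau\chi^2,\qquad
\chi_O=2\tau\sum_{j\ge0}\big\langle O(0)\,O(2ja)\big\rangle_{\rm conn}.
\end{equation}
If $O$ is the average of a density over the slice, $\chi_O$ is a lattice version of the integrated two-point function of that density.

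All three follow from one property of the $\theta=0$ theory. Let $U$ and $U'$ be the links in the slices $x_4=0$ and $x_4=2a$, and let $Y$ be the charge between them. Thus $Y$ is the net Chern-Simons flux through two parallel membranes that enclose the volume $\tau$. The transfer kernel from $U$ to $U'$ is bounded above and below by positive constants. By the Perron-Frobenius theorem its top eigenvalue is simple and isolated, and the even slices form a stationary Markov chain, whose averages we now denote by $\langle\cdot\rangle$. Reflection in $x_4=a$ shows that
\begin{equation}\label{rev}
(U,U',Y)\quad\text{and}\quad(U',U,-Y)\quad\text{have the same distribution.}
\end{equation}

For a function $\psi$ of a slice, write $\psi'=\psi(U')$ and $(\psi_1,\psi_2)=\langle\bar\psi_1\psi_2\rangle$. Conjugate the transfer operator at angle $\theta$ by the $\theta=0$ ground state, and divide by the top eigenvalue at $\theta=0$. The result is
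\begin{equation}
(P_\theta\psi)(U)=\big\langle e^{i\theta Y}\psi'\,\big|\,U\big\rangle ,
\end{equation}
with top eigenvalue $\lambda(\theta)=e^{-\tau\Delta_V(\theta)}=1-\tau D(\theta)$. For real $\theta$ this operator is compact, self-adjoint and non-negative, being a conjugate of $MM^\dagger$ up to normalization. Since $Y$ is bounded, $\lambda$ is analytic near $\theta=0$. It is even by complex conjugation.

We start with real $\theta$. Write a normalized state as $\psi=\rho e^{i\varphi}$ with $\rho\ge0$, and set $X=\theta Y+\varphi'-\varphi$. By (\ref{rev}), $(\psi,P_\theta\psi)=\langle\rho\rho'\cos X\rangle$. The variational principle then reads
\begin{equation}\label{var}
\tau D(\theta)=\min_{\rho,\varphi}\Big[\tfrac12\big\langle(\rho-\rho')^2\big\rangle+\big\langle\rho\rho'(1-\cos X)\big\rangle\Big].
\end{equation}
Take the minimizer at angle $\theta$ and use $\rho e^{im\varphi}$ as a trial state at angle $m\theta$. The first term is unchanged. In the second term $X$ becomes $mX$, and $1-\cos mX\le m^2(1-\cos X)$. This proves the first inequality in (\ref{real}). The second follows because $D(\theta)\le m^2D(\theta/m)\to\chi\theta^2/2$ as $m\to\infty$.

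For $\theta=-i\vartheta$ the kernel is positive. Let $\mu(\vartheta)=\lambda(-i\vartheta)$, and let $r_\vartheta$ and $l_\vartheta$ be the positive right and left eigenfunctions, with $\langle l_\vartheta r_\vartheta\rangle=1$. For positive $\rho$ with $\langle\rho^2\rangle=1$, set $X=\vartheta Y+\varphi'-\varphi$ and define
\begin{equation}
G_\vartheta(\rho,\varphi)=\langle\rho\rho'e^{X}\rangle=1-\tfrac12\big\langle(\rho-\rho')^2\big\rangle+\big\langle\rho\rho'(\cosh X-1)\big\rangle .
\end{equation}
The second form uses (\ref{rev}). We need three facts about $G$.
\begin{itemize}
\item[(i)] For any $\rho$, the choice $e^\varphi=r_\vartheta/\rho$ gives $G_\vartheta=\mu(\vartheta)$, by the eigenvalue equation.
\item[(ii)] For $\rho=\sqrt{l_\vartheta r_\vartheta}$, every bounded $\varphi$ gives $G_\vartheta\ge\mu(\vartheta)$. To see this, write $\rho e^\varphi=r_\vartheta e^\xi$, so that $G_\vartheta=\langle l_\vartheta e^{\vartheta Y}r'_\vartheta\,e^{\xi'-\xi}\rangle$. The weight $l_\vartheta e^{\vartheta Y}r_\vartheta'/\mu$ is normalized and gives $U$ and $U'$ the same marginal, so Jensen's inequality applies.
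\item[(iii)] For $t\ge1$, $G_{t\vartheta}(\rho,t\varphi)-1\ge t^2[G_\vartheta(\rho,\varphi)-1]$. This holds because $\cosh tX-1\ge t^2(\cosh X-1)$ and the term containing $(\rho-\rho')^2$ is non-positive.
\end{itemize}
Choose $\rho$ as in (ii), and choose $t\varphi$ as in (i) for the angle $t\vartheta$. Then (iii) gives $\mu(t\vartheta)-1\ge t^2[\mu(\vartheta)-1]$, which is (\ref{imag}).

Finally we expand around $\theta=0$. Let $R=(1-P_0)^{-1}=\sum_{j\ge0}P_0^j$, a positive operator on functions of zero mean. Since $\langle Y\rangle=0$, we may define
\begin{equation}
\phi=R\,\langle Y|U\rangle,\qquad y=Y+\phi'-\phi,\qquad h=\langle y^2|U\rangle-\langle y^2\rangle .
\end{equation}
Then $\langle y|U\rangle=0$, and (\ref{rev}) also holds with $y$ in place of $Y$. Consequently, for every function $\xi$ of a slice,
\begin{equation}\label{orth}
\langle y\,\xi\rangle=\langle y\,\xi'\rangle=0,\qquad\langle y^2\xi'\rangle=\langle y^2\xi\rangle .
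\end{equation}

Conjugating $P_\theta$ by $e^{i\theta\phi}$ replaces $Y$ by $y$. It changes neither $\lambda$ nor the modulus of the eigenfunction. Expand the new eigenfunction as $\psi=1+\theta\psi_1+\theta^2\psi_2+\cdots$ with $\langle\psi_k\rangle=0$. The first two orders of the eigenvalue equation give $\psi_1=0$ and $\psi_2=-\frac12Rh$. Averaging the same equation gives $\lambda=\langle e^{i\theta y}\psi'\rangle$, in which $\psi_3$ drops out at fourth order by (\ref{orth}). Hence
\begin{equation}
\lambda(\theta)=1-\frac{\theta^2}{2}\langle y^2\rangle+\theta^4\Big[\frac{\langle y^4\rangle}{24}+\frac{(h,Rh)}{4}\Big]+O(\theta^6).
\end{equation}
Comparing with $\ln\lambda=-\tau\chi\theta^2/2+\tau c_4\theta^4/24+\cdots$, we arrive at the sum rules
\begin{align}
\tau\chi&=\langle y^2\rangle=\min_\varphi\big\langle(Y+\varphi'-\varphi)^2\big\rangle,\label{sum2}\\
\tau c_4&=\langle y^4\rangle+6\,(h,Rh)-3\tau^2\chi^2 .\label{sum4}
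\end{align}
The minimum in (\ref{sum2}) follows from (\ref{orth}). It identifies the residue of the pole with the part of the Chern-Simons inflow that no single-valued membrane action can absorb.

Put $\tilde O=O-\langle O\rangle$. From $\langle O\rangle_\theta=(\psi,O\psi)/(\psi,\psi)$ and the definition of $\chi_O$ we get
\begin{equation}
\partial_\theta^2\langle O\rangle_\theta\big|_{\theta=0}=-2(\tilde O,Rh),\qquad\chi_O=2\tau(\tilde O,R\tilde O).
\end{equation}
Insert $(\tilde O,Rh)^2\le(\tilde O,R\tilde O)(h,Rh)$ and $\langle y^4\rangle\ge\langle y^2\rangle^2$ in (\ref{sum4}). This proves (\ref{cum}).

Now consider any sequence of these theories with $a\to0$ at fixed physical cross-section, along which $\chi$ has a finite limit. Then $\tau\to0$. By (\ref{real}), $D(\theta)$ stays bounded for real $\theta$, so $\Delta_V-D\to0$. Using (Q2), every limit point satisfies
\begin{equation}\label{cont}
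\Delta_V(m\theta)\le m^2\Delta_V(\theta),\qquad\Delta_V(\theta)\le\frac\chi2\min_{k\in\mathbb Z}(\theta-2\pi k)^2 .
\end{equation}
Wherever the limit at imaginary angle is finite, $-\Delta_V(i\vartheta)/\vartheta^2$ is non-decreasing and at least $\chi/2$. For $\chi>0$, (\ref{cum}) gives $b_2\le\tau\chi/6$ on the lattice, and in the limit
\begin{equation}\label{b2}
b_2\le-\frac{\big(\partial_\theta^2\langle O\rangle_\theta|_{\theta=0}\big)^2}{4\chi\,\chi_O}\le0 .
\end{equation}
The inequality $b_2\le0$ needs no assumption on $O$. It is strict as soon as one slice observable with finite $\chi_O$ shifts at order $\theta^2$. No constant in (\ref{cont}) or (\ref{b2}) depends on $N$ or on the cross-section. Both therefore survive a subsequent infinite-volume limit at any temperature, which gives (\ref{main}).

\section{Discussions}

The constants cannot be improved by an argument of this generality, as a particle on a ring shows. Take the Hamiltonian $\frac12(p-\alpha)^2+\kappa\cos x$, with $\alpha=\theta/2\pi$. At $\kappa=0$ it saturates the second inequality in (\ref{cont}). To second order in $\kappa$ and for small $\alpha$, its energy is $\alpha^2/2-\kappa^2/(1-4\alpha^2)$. With $O=\cos x$ and derivatives taken in $\alpha$, both sides of (\ref{cum}) at $\tau=0$ equal $384\kappa^2$. In four dimensions, (\ref{cont}) is expected to be saturated as $N\to\infty$ \cite{Witten98}.

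The proof of (\ref{real}) is unchanged if $Y$ is replaced by $\sum_c\gamma_cq_c$, with any real profile $\gamma$ independent of $x_4$. It therefore covers static membranes of arbitrary shape and thickness. Their exact energy $\mathcal E$ obeys $1-e^{-2a\mathcal E}\le2a\mathcal E_2$, where $\mathcal E_2$ is the energy obtained at second order in the coupling $\partial_\mu\theta\,K^\mu$.

The results also bear on simulations and on axions. For the charges considered here, (\ref{upper}) shows that the subvolume estimate $-|B|^{-1}\ln|\langle e^{i\theta Q_B}\rangle|$ can never fall below $\Delta(\theta)$. This is consistent with the metastable branch reported in Ref.~\cite{Kitano}, where smeared fields are used. An axion coupled to a pure Yang-Mills sector has potential $\Delta$, up to a constant. By (\ref{main}) its barrier is at most $\pi^2\chi/2$, and its quartic self-interaction is never repulsive.

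Several points remain open. For the bare Wilson bag we have proved only the upper bound (\ref{upper}). The matching lower bound uses a membrane action that is local and arbitrarily weak, but may vary along the membrane. We have not constructed the continuum limit, and (\ref{main}) assumes a finite $\chi$ with $a\to0$ taken before $V_3\to\infty$. A quark determinant destroys the Markov property used in Section 4, so the sign of $b_2$ in full QCD is not settled here. Also, the volume law confines membranes, and we have not derived an area law for quarks from it.

To summarize, the volume law proposed in Refs.~\cite{Luscher78,TX1} holds at every lattice coupling in the form (\ref{law}), and its coefficient is positive exactly when $\theta/2\pi$ is not an integer. In the continuum limit the Chern-Simons pole bounds this coefficient for all $\theta$, and the first correction to the pole term cannot be positive.

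\end{document}
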